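\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bF}{\mathsf{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tn}{\tilde{n}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}

\begin{document}
\title{Index identities for the global forms of orthogonal Seiberg duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
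\maketitle

\section{Introduction}

\subsection{Overview}

Seiberg duality for orthogonal groups \cite{IS} relates an
$\mathfrak{so}(N)$ gauge theory with $N_f$ vector flavors to an
$\mathfrak{so}(\tN)$ gauge theory, where $\tN=N_f-N+4$. Each of these comes
in three global forms. According to Aharony, Seiberg, and Tachikawa
\cite{AST}, the forms are matched as follows:
\begin{equation}\label{web}
\Spin(N)\leftrightarrow\SO(\tN)_-\,,\quad
\SO(N)_-\leftrightarrow\Spin(\tN)\,,\quad
\SO(N)_+\leftrightarrow\SO(\tN)_+\,.
\end{equation}
The three forms can be told apart by their supersymmetric indices on
$S^1\times S^3/\Z_r$ with $r$ even. Razamat and Willett \cite{RW} expressed
these indices as sums of elliptic hypergeometric integrals. This turned
\eqref{web} into three conjectural identities, which they tested by series
expansion. These identities are the subject of this paper. No field theory
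is needed to state or to prove them.

For $r=1$, the orthogonal identity is obtained by specializing parameters in
the symplectic transformation of Rains \cite{Rains}, see \cite{DO,SV}. Kels
and Yamazaki extended the symplectic transformation to all $r$ in \cite{KY1},
and the specialization in \cite{KY2}. Their result settles the case of odd
$r$. For even $r$, it matches the total contributions of the flat
connections whose holonomies lie in a common maximal torus. The sectors that
distinguish the three forms are left there as an open problem.

We prove the Razamat-Willett identities for all even $r$ and all
$N,\tN\ge 3$. They follow from a family of sixteen transformations,
Theorem \ref{T_lens}, one of which is the transformation of \cite{KY2}.
Flavor holonomies and nonorientable bundles are allowed.

Our proof also starts from \cite{KY1}. The lens gamma function is periodic
in its continuous argument only up to a root of unity, so the integrals
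depend on how logarithms of the fugacity $-1$ are chosen. In \cite{KY2} the
special parameters are chosen so that these roots of unity cancel. We find
specializations in which they combine into a sign that measures the second
Stiefel-Whitney class. The same specializations exchange holonomies that
commute in the spin group with holonomies that anticommute. This exchange
accounts for \eqref{web}.

We then turn to three dimensions, where the orthogonal dualities are due to
\cite{Kap,BCC,HPP} and their global forms to \cite{ARSW}. The corresponding
identities of superconformal indices were tested by series expansion in
\cite{HKPP,HPP,ARSW}, and we know of no earlier proof. Theorem \ref{T_3d}
establishes them for all Chern-Simons levels and all flavor fluxes.

\subsection{Charges and the gamma function}

Fix an integer $r\ge1$ and two points $\sigma,\tau$ of the upper half-plane.
Set
$$
\e(z)=e^{2\pi i z}\,,\quad p=\e(\sigma)\,,\quad q=\e(\tau)\,,\quad
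\eta=\frac{\sigma+\tau}{2}\,.
$$
A \emph{charge} is an element
$$
w=(z,m,s)\in \C\times\Z/r\times\{\pm1\}\,.
$$
We call $m$ its holonomy, $s$ its sign, $u=s\,\e(z)$ its fugacity, and
$\Delta(w)=\im z/\im\eta$ its R-charge. The group of charges will be written
multiplicatively, and we put $\rho=(\eta,0,1)$.

For $0\le m\le r$, let
$$
b(m)=m(r-m)\,,\quad c(m)=m(r-m)(r-2m)\,.
$$
These define an even and an odd function on $\Z/r$. The gamma function of a
charge is
\begin{equation}\label{Gamma}
\Gamma(w)=\e\left(\frac{(\eta-z)\,b(m)}{2r}+
\frac{(\sigma-\tau-1)\,c(m)}{12r}\right)
\prod_{\substack{j,l\ge0\\ j-l\equiv m}}
\frac{1-p^{l+1}q^{j+1}/u}{1-p^jq^l\,u}\,,
\end{equation}
the congruence being modulo $r$. For $s=1$, this is the lens elliptic gamma
function of \cite{BNY,RW}, normalized as in \cite{KY1,KY2}.

Two conventions in \eqref{Gamma} should be noted. First, the sign $s$, which
records an eigenvalue $-1$ of an orthogonal holonomy, does not enter the
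zero-point factor in front of the product. This is how we interpret the
fractional power of the fugacity in formula (2.11) of \cite{RW}. Second, the
phase $\e(-c(m)/12r)$ is absent in \cite{RW}. It is odd in $m$ and drops out
of the indices considered there, which have no flavor holonomies.

Finite lists of charges will be treated as diagonal representations, with
the operations $\oplus$, $\otimes$, $\Lambda^2$, $\Sym^2$, $\det$, and the
dual $U^*$. The gamma function of a list is the product of the gamma
functions of its entries.

\subsection{The index}\label{s_index}

Let $r=2h$ be even. The real characters of $\pi_1(S^1\times S^3/\Z_r)$ form
the group
$$
E=\{1,\ve_1,\ve_2,\ve_3\}\,,\quad
\ve_1=(0,0,-1)\,,\quad \ve_2=(0,h,1)\,,\quad \ve_3=\ve_1\ve_2\,.
$$
Put $E_*=E\setminus\{1\}$. The eigenvalues of a flat $\OO(N)$-connection
form a list
$$
V=W\oplus S\,,\quad W=\bigoplus_{i=1}^n\,(w_i\oplus w_i^{-1})\,,\quad
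w_i=(z_i,m_i,1)\,,
$$
where the $z_i$ are real, $S$ is a subset of $E$, and $2n+|S|=N$. Given $N$,
the set $S$ is determined by
$$
A=S\setminus\{1\}\subset E_*\,,
$$
which we call the \emph{sector}. All eight sectors occur when $N\ge3$.

We abbreviate
$$
\int_n=\frac{\lambda^n}{2^n\,n!}\sum_{m\in(\Z/r)^n}\int_{[0,1]^n}
dz_1\cdots dz_n\,,\quad
\lambda=\prod_{j\ge1}(1-p^{rj})(1-q^{rj})\,.
$$
The flavors are described by a list $F$ of $N_f$ charges $f_j=(t_j,a_j,1)$
with $0<\Delta(f_j)<1$. For $\zeta=\pm1$, the contribution of the sector $A$
to the index is
\begin{equation}\label{Zdef}
Z_A^\zeta=2^{1-|S|}\int_n \zeta^{\sum m_i}\,
\frac{\Gamma(F\otimes V)}{\Gamma'(\Lambda^2V)}\,.
\end{equation}
The prime means that the $n$ trivial charges $w_iw_i^{-1}$ are omitted.

The normalization comes from the Weyl integration formula. One sums over the
conjugacy classes of the holonomy $g$ on $S^3/\Z_r$ and integrates the other
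holonomy over the centralizer of $g$. In $\OO(N)$, this centralizer is a
product of two orthogonal groups and several unitary groups. Its Weyl
density is contained in $1/\Gamma'(\Lambda^2V)$, and the numerical factor is
$2^{-|S|}/(2^nn!)$. Passing from $\OO(N)$ to $\SO(N)$ doubles this factor.

\subsection{Global forms}

The orientable sectors are $A=\emptyset$ and $A=E_*$. Lift the two
holonomies to $\Spin(N)$. Let $\nu$ be the commutator of the lifts and let
$\mu$ be the $r$th power of the lift of $g$. Then
$$
(\mu,\nu)=
\begin{cases}
\big((-1)^{\sum m_i},\,1\big)\,, & A=\emptyset\,,\\
\big((-1)^{h+\sum m_i},\,-1\big)\,, & A=E_*\,.
\end{cases}
$$
The quantities $Z_{\mu,\nu}$ of \cite{RW}, which count lifted pairs, are
therefore
$$
Z_{\mu,1}=Z_\emptyset^++\mu\, Z_\emptyset^-\,,\quad
Z_{\mu,-1}=Z_{E_*}^++(-1)^h\mu\, Z_{E_*}^-\,.
$$
In \cite{RW}, the index of $\Spin(N)$ is $Z_{1,1}$ and the index of
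$\SO(N)_+$ is $\frac12\sum Z_{\mu,\nu}$. The index of $\SO(N)_-$ is the same
sum with a minus sign at $(\mu,\nu)=((-1)^{h+1},-1)$, the class with nonzero
Pontryagin square. Thus
\begin{equation}\label{forms}
\cI_{\Spin}=Z_\emptyset^++Z_\emptyset^-\,,\quad
\cI_{\SO_+}=Z_\emptyset^++Z_{E_*}^+\,,\quad
\cI_{\SO_-}=Z_\emptyset^++Z_{E_*}^-\,.
\end{equation}
The term $Z_\emptyset^+$, common to all three, is the one treated in
\cite{KY2}.

\subsection{An application}

An identity that holds for all flavor fluxes remains usable when a part of
the flavor group is gauged. As an example, in Section \ref{s_ABJ} we deduce
the equality of indices for the duality of orthosymplectic M2-brane theories
proposed in \cite{ABJ}.

\section{Basic properties}

\subsection{Reflection and duplication}

The poles of $\Gamma$ lie in the region $\Delta\le0$ and its zeros in the
region $\Delta\ge2$. A pole with $\Delta=0$ occurs only for $u=1$ and $m=0$.
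Exchanging $j$ and $l$ in \eqref{Gamma} gives
\begin{equation}\label{refl}
\Gamma(w)\,\Gamma(\rho^2w^{-1})=1\,,\qquad
\Gamma(\rho\,\ve)=1\,,\quad \ve\in E\,.
\end{equation}
The following is a form of the duplication formula of \cite{KY2}.

\begin{Lemma}
For $w=(z,m,s)$, we have
\begin{equation}\label{dup}
\Gamma(w\otimes E)\,\Gamma(\rho w\otimes E)=
\e\left(\tfrac r4(\eta-2z)\right)\Gamma(w^2)\,.
\end{equation}
\end{Lemma}

\begin{proof}
In the product for $\Gamma(w^2)$, the indices $j$ and $l$ have the same
parity. Each factor is therefore a difference of squares, and splitting the
factors gives the eight products on the left. To compare the exponentials,
we may assume $0\le m<h$ and use
$$
b(m)+b(m+h)=h^2+\tfrac12\, b(2m)\,,\quad
c(m)+c(m+h)=\tfrac14\, c(2m)\,.
$$
These relations leave exactly the factor in \eqref{dup}.
\end{proof}

Set $D=\e(r\eta/4)$. From \eqref{refl} and \eqref{dup}, we obtain
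\begin{equation}\label{dupW}
\Gamma(\rho\,\ve\otimes W)=1\,,\quad
\Gamma(E\otimes W)=D^{2n}\,\frac{\Gamma'(\Sym^2W)}{\Gamma'(\Lambda^2W)}\,.
\end{equation}
If $w=(z,0,1)$ and $z\to0$, then $\Gamma(w^2)/\Gamma(w)\to\frac12$. Hence
\eqref{dup} also gives
\begin{equation}\label{half}
\Gamma(E_*)=D/2\,.
\end{equation}

\subsection{Shifts}

A sign can be traded for a shift of $z$, at the cost of a root of unity.
Namely, for $\ell\in\Z$,
\begin{equation}\label{shift}
\Gamma\big(z,m,(-1)^\ell\big)=\kappa(m)^\ell\;
\Gamma\big(z+\tfrac\ell2,m,1\big)\,,\quad
\kappa(m)=\e\left(\frac{b(m)}{4r}\right)\,.
\end{equation}
Let $\|m\|$ denote the distance from $m$ to $r\Z$. Since
$b(m+h)-b(m)=h^2-r\|m\|$, we have
\begin{equation}\label{ratio}
\frac{\kappa(m+h)}{\kappa(m)}=\omega\; i^{-\|m\|}\,,\quad
\omega=\e(r/16)\,.
\end{equation}

\subsection{The symplectic transformation}

For a list of charges $\bF$, define
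\begin{equation}\label{Jdef}
J_n^\zeta(\bF)=\int_n\zeta^{\sum m_i}\,
\frac{\Gamma(\bF\otimes W)}{\Gamma'(\Sym^2W)}\,,
\end{equation}
with $J_0^\zeta=1$. The only external result that we use is the
$BC_n\leftrightarrow BC_{\tn}$ transformation from Section 4 of \cite{KY1}.
It is restated as Theorem 1 of \cite{KY2}.

\begin{Proposition}[Kels-Yamazaki]\label{P_KY}
Let $r\ge1$ be of either parity and let $n,\tn\ge0$. Let $\bF$ consist of
$2n+2\tn+4$ charges of sign $1$ with $0<\Delta<1$, and suppose
$\det\bF=\rho^{2\tn+2}$. Then
\begin{equation}\label{KY}
J^+_n(\bF)=\Gamma(\Lambda^2\bF)\,J^+_{\tn}(\rho\,\bF^*)\,.
\end{equation}
\end{Proposition}

\subsection{Boundary values}\label{s_bound}

By a \emph{lift} of $\ve\in E$ we mean a charge of sign $1$ with the same
fugacity and holonomy as $\ve$. The next argument follows \cite{KY2}.

\begin{Lemma}\label{L_bound}
For even $r$, formula \eqref{KY} remains valid if, besides at least one
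charge with $0<\Delta<1$, the list $\bF$ contains lifts of distinct elements
of $E$, and $\rho$ times lifts of distinct elements of $E$.
\end{Lemma}

\begin{proof}
Add $i\xi$ to $z$ in each charge with $\Delta=0$, and $-i\xi$ in each charge
with $\Delta=1$. Adjust one of the other charges to keep $\det\bF$ fixed.
Proposition \ref{P_KY} applies for small $\xi>0$.

The only factors of the integrands that become unbounded as $\xi\to0$ are
$$
\big|1-s\,e^{-2\pi\xi}\,\e(z_i)\big|^{-2}\,,\quad s=\pm1\,.
$$
They occur only if $2m_i\equiv0$, and for given $m_i$ each sign $s$ occurs
at most once. When $2m_i\equiv 0$, the factor $1/\Gamma'(\Sym^2W)$ contains
$|1-\e(z_i)|^2\,|1+\e(z_i)|^2$. Since $|1-u|\le2\,|1-tu|$ for $|u|=1$ and
$0\le t\le1$, the integrands are uniformly bounded. The function
$\Gamma(\Lambda^2\bF)$ is regular at $\xi=0$ because the elements of $E$ in
question are distinct. We may thus pass to the limit.
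\end{proof}

\section{Duality on the lens space}

\subsection{}

Let $r$ be even, $N,\tN\ge3$, and $N_f=N+\tN-4$. We impose the anomaly
cancellation condition
\begin{equation}\label{bal}
\det F=\rho^{\tN-2}\,,
\end{equation}
that is, $\sum t_j=(\tN-2)\eta$ and $\sum a_j\equiv0$. The inequalities
$N,\tN\ge3$ are what is needed for \eqref{bal} to be compatible with
$0<\Delta(f_j)<1$. The number
$$
\delta=\tfrac12\sum_j\|a_j\|
$$
is an integer. We write $\tZ_A^\zeta$ for \eqref{Zdef} with $N$ and $F$
replaced by $\tN$ and $\rho F^*$.

\begin{Theorem}\label{T_lens}
For every sector $A\subset E_*$,
\begin{align*}
Z_A^+&=\Gamma(\Sym^2F)\;\tZ_A^+\,,\\
Z_A^-&=(-1)^\delta\;\Gamma(\Sym^2F)\;\tZ^-_{E_*\setminus A}\,.
\end{align*}
\end{Theorem}

The factor $\Gamma(\Sym^2F)$ is the contribution of the mesons of the dual
theory. Let $\widetilde{\cI}$ denote the combinations \eqref{forms} of the
$\tZ$'s, multiplied by this factor. Taking $A=\emptyset$ and $A=E_*$, we
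obtain the identities conjectured in \cite{RW}.

\begin{Corollary}\label{C_RW}
If $\delta$ is even, in particular if there are no flavor holonomies, then
$$
\cI_{\Spin}=\widetilde{\cI}_{\SO_-}\,,\quad
\cI_{\SO_-}=\widetilde{\cI}_{\Spin}\,,\quad
\cI_{\SO_+}=\widetilde{\cI}_{\SO_+}\,.
$$
If $\delta$ is odd, the same holds after the sign of the sector $E_*$ is
reversed in both theories.
\end{Corollary}

For example, let $N=\tN=3$ and $a_1=a_2=0$. Then $\rho F^*=F$ and
$\Gamma(\Sym^2F)=1$, and there is no integral in the sector $E_*$. The
Theorem gives the evaluation
$$
\frac\lambda2\sum_{m=0}^{r-1}(-1)^m\int_0^1
\frac{\Gamma(F\otimes W)}{\Gamma(W)}\,dz=
\frac{\Gamma(F\otimes E_*)}{2D\,\Gamma(F)}\,.
$$

\subsection{Auxiliary flavors}\label{s_aux}

\subsubsection{}

Fix $A$ and $\zeta$. Let $S$ and $\tS$ be the subsets of $E$ that occur on
the two sides of the identity to be proved, so that
$$
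N=2n+|S|\,,\quad \tN=2\tn+|\tS|\,.
$$
Denote their complements in $E$ by $S^c$ and $\tS^c$, and set
\begin{equation}\label{aux}
\bF=F\oplus S^c\oplus\rho\,\tS^c\,.
\end{equation}
The entries of the last two summands will be called auxiliary. Note that
$$
\rho\,\bF^*=\rho F^*\oplus\tS^c\oplus\rho\,S^c
$$
has the same form as $\bF$.

\begin{Lemma}\label{L_red}
If $J_n^\zeta(\bF)=C\;\Gamma(\Lambda^2\bF)\,J_{\tn}^\zeta(\rho\,\bF^*)$, then
the integrals \eqref{Zdef} attached to $S$ and $\tS$ satisfy
$Z=C\;\Gamma(\Sym^2F)\,\tZ$.
\end{Lemma}

\begin{proof}
We have $\Lambda^2V=\Lambda^2W\oplus(S\otimes W)\oplus\Lambda^2S$. Therefore
\eqref{dupW} gives
\begin{equation}\label{ZJ}
Z=2^{1-|S|}\,D^{-2n}\;\frac{\Gamma(F\otimes S)}{\Gamma(\Lambda^2S)}\;
J_n^\zeta(\bF)\,,
\end{equation}
and similarly for $\tZ$. By \eqref{refl},
$$
\Gamma(\Lambda^2\bF)=\Gamma(\Lambda^2F)\,\Gamma(F\otimes S^c)\,
\Gamma(\rho F\otimes\tS^c)\;
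\frac{\Gamma(\Lambda^2S^c)}{\Gamma(\Lambda^2\tS^c)}
$$
and $\Gamma(\rho F^*\otimes\tS)^{-1}=\Gamma(\rho F\otimes\tS)$.

Put $Q(S)=\Gamma(\Lambda^2S^c)/\Gamma(\Lambda^2S)$. Moving one element from
$S$ to $S^c$ multiplies $Q(S)$ by $\Gamma(E_*)$, so \eqref{half} implies
$$
Q(S)/Q(\tS)=(D/2)^{|\tS|-|S|}\,.
$$
The powers of $2$ now cancel, and we find
$$
Z=C\;D^{\tN-N}\;\Gamma(\Lambda^2F)\,\Gamma(F\otimes E)\,
\Gamma(\rho F\otimes E)\;\tZ\,.
$$
By \eqref{dup} and \eqref{bal}, the product of the three gamma functions is
$\Gamma(\Sym^2F)$ times $D^{N_f-2(\tN-2)}=D^{N-\tN}$.
\end{proof}

\subsubsection{}\label{s_lift}

Proposition \ref{P_KY} concerns charges of sign $1$. To bring $\bF$ to that
form, we choose $\ell_f=\pm1$ for each entry $f$ of sign $-1$ and put
$\ell_f=0$ for the other entries. Let $\bF'$ be the list obtained by
replacing each $f=(z_f,m_f,s_f)$ with $(z_f+\ell_f/2,m_f,1)$. Define
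$$
\psi(m)=\prod_{f\in\bF}\kappa(m_f+m)^{\ell_f}\,.
$$
For a list $U$, let $\psi(U)$ be the product of $\psi(m)$ over the
holonomies of its entries. Whenever $\ell_f\ne0$, we have $m_f\equiv-m_f$
and $\kappa(2m_f)=1$. Hence \eqref{shift} yields
\begin{align}
\Gamma(\bF\otimes W)&=\psi(W)\,\Gamma(\bF'\otimes W)\,,\notag\\
\Gamma(\rho\,\bF^*\otimes W)&=\psi(W)^{-1}\,
\Gamma(\rho\,{\bF'}^*\otimes W)\,,\label{psi}\\
\Gamma(\Lambda^2\bF)&=\psi(\bF)\,\Gamma(\Lambda^2\bF')\,.\notag
\end{align}

The list $\bF$ has $N_f+8-|S|-|\tS|=2n+2\tn+4$ entries, and
$$
\sum z_f=(\tN-2)\,\eta+(4-|\tS|)\,\eta=(2\tn+2)\,\eta\,.
$$
By Lemma \ref{L_bound}, formula \eqref{KY} holds for $\bF'$ provided
\begin{equation}\label{cond}
\sum\ell_f=0\,,\quad \sum m_f\equiv0\,.
\end{equation}

\subsubsection{}\label{s_plus}

Suppose $\zeta=1$. The sets $S$ and $\tS$ then have the same intersection
with $E_*$. For $\ve\in E_*$, the charges $\ve$ and $\rho\ve$ are either both
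present among the auxiliary entries or both absent. When they are present
and have sign $-1$, we give them opposite values of $\ell_f$. Then
\eqref{cond} holds and $\psi=1$. Lemma \ref{L_red} applies with $C=1$, which
proves the first identity of Theorem \ref{T_lens}.

\subsubsection{}

Suppose $\zeta=-1$. Now, for each $\ve\in E_*$, exactly one of $\ve$ and
$\rho\ve$ is an auxiliary entry. We take $\ell_f=-1$ for the entry
corresponding to $\ve_1$ and $\ell_f=1$ for the entry corresponding to
$\ve_3$. Exactly two auxiliary entries have holonomy $h$, so \eqref{cond}
holds again. By \eqref{ratio},
$$
\psi(m)=\omega\; i^{-\|m\|}\,,\quad
\psi(W)=\omega^{2n}\,(-1)^{\sum m_i}\,.
$$
The sign $\zeta^{\sum m_i}$ has appeared. From \eqref{psi}, we get
$$
J_n^-(\bF)=\omega^{2n}\,J_n^+(\bF')\,,\quad
J_{\tn}^-(\rho\,\bF^*)=\omega^{-2\tn}\,J_{\tn}^+(\rho\,{\bF'}^*)\,.
$$
Further,
$$
\psi(\bF)=\omega^{2n+2\tn+4}\; i^{-2\delta-2h}=
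(-1)^\delta\,\omega^{2n+2\tn}\,,
$$
because $\omega^4=(-1)^h$. Thus \eqref{KY} for $\bF'$ is the hypothesis of
Lemma \ref{L_red} with $C=(-1)^\delta$. Theorem \ref{T_lens} is proved.

\section{Duality in three dimensions}

\subsection{The superconformal index}

\subsubsection{}

The index on $S^1\times S^2$ corresponds to $r=\infty$. The holonomy $m$ of a
charge is now an integer, the flux. We put $x=\e(\eta)$ and
\begin{equation}\label{Gamma3}
\Gamma(w)=i^{m|m|}\;\e\left(\tfrac12(\eta-z)|m|\right)\gamma(u,|m|)\,,\quad
\gamma(u,d)=\prod_{j\ge0}\frac{1-x^{2j+d+2}/u}{1-x^{2j+d}\,u}\,.
\end{equation}
In $\int_n$ we set $\lambda=1$ and sum over $m\in\Z^n$ after integrating.
The group $E$ is $\{1,\ve_1\}$.

Formulas \eqref{refl}--\eqref{shift} hold for \eqref{Gamma3}, with no
exponential factor in \eqref{dup} and with
$$
D=1\,,\quad \kappa(m)=i^{|m|}\,.
$$
Indeed, \eqref{refl} and \eqref{shift} can be read off from \eqref{Gamma3},
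and \eqref{dup} reduces to
$$
\gamma(u,d)\,\gamma(-u,d)\,\gamma(xu,d)\,\gamma(-xu,d)=\gamma(u^2,2d)\,.
$$

\subsubsection{}

Chern-Simons terms are expressed through
$$
G(w)=\e(H(w))\,,\quad H(z,m,s)=\frac{m^2}{4}+\frac{(\eta-z)\,m}{2}\,.
$$
We extend $G$ to lists multiplicatively and $H$ additively. In particular,
$$
G(W)=\prod_i\big(-\e(z_i)\big)^{-m_i}\,.
$$
There are two sectors. Following \cite{ARSW}, we label $A=\emptyset$ by
$\chi=1$ and $A=\{\ve_1\}$ by $\chi=-1$. The index at level $k\in\Z$ is
$$
Z^k_{\zeta,\chi}=2^{1-|S|}\int_n\zeta^{\sum m_i}\;G(W)^k\;
\frac{\Gamma(F\otimes V)}{\Gamma'(\Lambda^2V)}\,.
$$
Here $\zeta$ and $\chi$ are the fugacities of the magnetic symmetry and of
charge conjugation. The phases $i^{m|m|}$ cancel when the flavor fluxes
vanish. To pass to the convention in which the Chern-Simons factor is
$\prod\e(z_i)^{km_i}$, one changes the sign of $k$ and multiplies $\zeta$ by
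$(-1)^k$.

\subsubsection{}

Let $N,\tN\ge1$ and $k\ge0$ be such that
$$
N_f=N+\tN-k-2\ge0\,.
$$
Let $F$ consist of $N_f$ charges $(t_j,a_j,1)$ with $0<\Delta<1$. There is no
condition \eqref{bal}. Instead, we define
$$
y=\rho^{\tN}\,(\det F)^{-1}\,,\quad a_\pm=\sum_j\max(\pm a_j,0)\,,
$$
and write $y_\zeta$ for $y$ with its sign replaced by $\zeta$. As before,
$\tZ$ refers to $\tN$ and $\rho F^*$.

\begin{Theorem}\label{T_3d}
If $k=0$ and $0<\Delta(y)<2$, then
$$
Z^0_{\zeta,\chi}=\zeta^{\min(a_+,a_-)}\;\Gamma(y_\zeta)\;\Gamma(\Sym^2F)\;
\tZ^0_{\zeta,\zeta\chi}\,.
$$
If $k>0$, then
$$
Z^k_{\zeta,\chi}=\zeta^{a_-}\;\frac{G(F)^k}{G(y)}\;\Gamma(\Sym^2F)\;
\tZ^{-k}_{\zeta,\zeta\chi}\,.
$$
In both cases, the sums over fluxes converge absolutely.
\end{Theorem}

Negative levels are covered by exchanging the two sides. The factor
$\Gamma(y_\zeta)$ is the contribution of the monopole singlet of the dual
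theory. The power of $\zeta$ and the factors $G$ equal $1$ when the flavor
fluxes vanish.

The indices of $\SO(N)$, $\OO(N)_+$, $\Spin(N)$, $\OO(N)_-$, and
$\mathrm{Pin}(N)$ are the averages over the subgroups
$$
\{\zeta=\chi=1\}\,,\quad\{\zeta=1\}\,,\quad\{\chi=1\}\,,\quad
\{\zeta=\chi\}\,,\quad\{\pm1\}^2\,,
$$
respectively. The map $(\zeta,\chi)\mapsto(\zeta,\zeta\chi)$ exchanges
$\Spin$ with $\OO_-$ and preserves the other forms, as predicted in
\cite{ARSW}.

\subsection{Reduction to the symplectic case}

\subsubsection{}

Let $J_{n,k}^\zeta(\bF)$ denote \eqref{Jdef} for $r=\infty$, with $G(W)^k$
inserted in the integrand. We need the following replacement for Proposition
\ref{P_KY}. For related identities in rank one, see \cite{GR}.

\begin{Proposition}\label{P_3d}
Let $n,\tn,k\ge0$. Let $\bF$ consist of $2n+2\tn+2-k$ charges of sign $1$
with $0<\Delta<1$, and put $y=\rho^{2\tn+2}(\det\bF)^{-1}$. If $k=0$, assume
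$0<\Delta(y)<2$. Then
\begin{equation}\label{Sp3}
J^+_{n,k}(\bF)=C_k(\bF)\;\Gamma(\Lambda^2\bF)\;
J^+_{\tn,-k}(\rho\,\bF^*)\,,
\end{equation}
where $C_0(\bF)=\Gamma(y)$ and $C_k(\bF)=G(\bF)^k/G(y)$ for $k>0$.
\end{Proposition}

\subsubsection{}\label{s_conv}

We first check convergence. For a root $\alpha$ with fugacity $u$ and flux
$m$, we have
\begin{equation}\label{root}
\frac1{\Gamma(\alpha)\,\Gamma(\alpha^{-1})}=
x^{-|m|}\,(1-x^{|m|}u)\,(1-x^{|m|}/u)\,.
\end{equation}
The sum of $|m|$ over the positive roots of $\Sp(2n)$ is at most
$2n\sum|m_i|$. Consider contours on which $\im z_i$ is bounded and which
keep a fixed distance from the poles. On them, the integrand of $J_{n,k}$
without the factor $G(W)^k$ is
$$
O\big(|x|^{d\sum|m_i|}\big)\,,\quad d=\sum_{f\in\bF}(1-\Delta(f))-2n\,.
$$

If $k=0$, then $d=\Delta(y)$ on the left side of \eqref{Sp3} and
$d=2-\Delta(y)$ on the right side. Both numbers are positive.

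If $k\ne0$, fix a large $B$. The integrand is $1$-periodic in $z_i$, and it
has no poles with $|\im z_i|\le B+1$ once $|m_i|$ is large. For such $i$, we
move the contour to $\im z_i=-B\sgn(km_i)$. The factor $G(W)^k$ then
contributes $e^{-2\pi B|km_i|}$, which dominates $|x|^{d|m_i|}$.

In both cases, the series converge absolutely and locally uniformly in the
parameters. The bounds are also uniform during the deformation $\xi\to0$ of
Section \ref{s_bound}. Indeed, the singular factors occur only for $m_i=0$,
where the contour is real and the estimate given there applies. Hence
\eqref{Sp3}, once proved, extends to lists containing lifts of distinct
elements of $E$ and $\rho$ times such lifts. No other charge needs to be
adjusted, since $\det\bF$ is now unconstrained.

\subsubsection{}

We now deduce Theorem \ref{T_3d} from Proposition \ref{P_3d}. Define $\bF$ by
\eqref{aux}, with $S$ and $\tS$ corresponding to $\chi$ and $\zeta\chi$. This
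list has $2n+2\tn+2-k$ entries. The charge $\rho^{2\tn+2}(\det\bF)^{-1}$
equals $y_\zeta$, with $y$ as in Theorem \ref{T_3d}. The convergence claim
follows from \eqref{ZJ}, \eqref{psi}, and Section \ref{s_conv}.
Lemma \ref{L_red} remains valid, because \eqref{bal} was used in it only to
cancel a power of $D$. Auxiliary entries have zero flux, so $G(\bF')=G(F)$
for any choice of the $\ell_f$.

For $\zeta=1$, choose the $\ell_f$ as in Section \ref{s_plus}. Then $\psi=1$
and $\det\bF'=\det\bF$, and \eqref{Sp3} gives the claim.

For $\zeta=-1$, there is exactly one entry of sign $-1$, and we give it
$\ell_f=-1$. Then $\psi(m)=i^{-|m|}$ and $\psi(W)=(-1)^{\sum m_i}$. By
\eqref{psi} and \eqref{Sp3}, Lemma \ref{L_red} applies with
$$
C=\psi(\bF)^{-1}\,C_k(\bF')=i^{\,a_++a_-}\,C_k(\bF')\,.
$$
Write $y=(z,-a,1)$, where $a=a_+-a_-$. The corresponding charge for $\bF'$ is
$y'=(z+\frac12,-a,1)$, and
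$$
\Gamma(y')=i^{-|a|}\,\Gamma(y_{-1})\,,\quad G(y')=i^{\,a}\,G(y)\,.
$$
Since $a_++a_--|a|=2\min(a_+,a_-)$ and $a_++a_--a=2a_-$, we obtain the signs
stated in the Theorem.

\subsection{Asymptotics for large $r$}

It remains to prove Proposition \ref{P_3d}. The degeneration of the lens
index to the three-dimensional index was observed in \cite{BNY}. We apply it
to \eqref{KY}, with $k+2$ extra flavors whose holonomies grow with $r$.

\subsubsection{}

Write the entries of $\bF$ as $(t_j,a_j,1)$ and put
$$
a=\sum a_j\,,\quad L=k+2\,,\quad y=(L\theta,-a,1)\,.
$$
For $k=0$, formula \eqref{refl} shows that \eqref{Sp3} is symmetric under the
exchange of its two sides. We may therefore assume $a\ge0$ in this case.

For $k>0$, both sides of \eqref{Sp3} are holomorphic in the $t_j$, so we may
assume $0<\Delta(y)<L$. This open condition is satisfied, for instance, when
all entries have R-charge $(\tn+1)/(n+\tn+2)$. For $k=0$, it holds by
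hypothesis.

Let $M$ be a large multiple of $4$, and set
$$
r=LM+a\,,\quad \sigma=\tau=\eta\,,\quad f=(\theta,M,1)\,,\quad
\bF_r=\bF\oplus f^{\oplus L}\,.
$$
Then $0<\Delta(f)<1$, and Proposition \ref{P_KY} applies to $\bF_r$. We
regard all holonomies as integers and sum over $-r/2<m_i\le r/2$. The
holonomies in $\bF_r$ add up to $r$, and every holonomy occurring in
\eqref{KY} has absolute value at most $r$.

\subsubsection{}

Let $\Gamma_r$ denote the function \eqref{Gamma}. For $|m|\le r$, we have
$$
b(m)=r|m|-m^2\,,\quad c(m)=r^2m-3r\,m|m|+2m^3\,.
$$
Hence $\Gamma_r=\e(P)\,\hG$, where
\begin{align*}
P(z,m)&=-\frac{(\eta-z)\,m^2}{2r}-\frac{rm}{12}-\frac{m^3}{6r}\,,\\
\hG(z,m)&=i^{m|m|}\;\e\left(\tfrac12(\eta-z)|m|\right)
\prod_{d\equiv m\bmod r}\gamma(\e(z),|d|)\,.
\end{align*}
Extend $P$ to lists additively. Then
\begin{align*}
P(\bF_r\otimes W)&=2n\,P(\bF_r)+
\sum_i\Big(2m_iz_i-m_i^2-\frac{(2n+2)\,\eta}{r}\,m_i^2\Big)\,,\\
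P(\Sym^2W)&=-\frac{(2n+2)\,\eta}{r}\sum_i m_i^2\,.
\end{align*}
The integrand on the left of \eqref{KY} is therefore the product of
$\e\big(2nP(\bF_r)+2nLH(f)\big)$ and
\begin{equation}\label{term}
G(W)^{-2}\;\frac{\hG(\bF\otimes W)}{\hG'(\Sym^2W)}\;
\left(\frac{\hG(f\otimes W)}{G(f)^{2n}}\right)^{L}\,.
\end{equation}
For fixed $m$ and $M\to\infty$, the expression in parentheses tends to
$G(W)$. Thus \eqref{term} tends to the integrand of $J^+_{n,k}(\bF)$,
uniformly for real $z_i$. Also, $\lambda\to1$.

\subsubsection{}

To take the limit inside the sum, we show that the integral of \eqref{term}
over $[0,1]^n$ is
\begin{equation}\label{bound}
O\big(|x|^{2\Delta\sum|m_i|}\big)\,,\quad \Delta=\Delta(f)\,,
\end{equation}
uniformly in $M$. The function \eqref{term} is $1$-periodic in each $z_i$ and
invariant under $w_i\mapsto w_i^{-1}$, so we may assume $0\le m_i\le r/2$.

We integrate over the circles $|\e(z_i)|=|x|^{-\beta_i}$, where
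$$
\beta_i=
\begin{cases}
1-\Delta\,, & k>0 \textup{ and } m_i>\sum_j|a_j|\,,\\
0\,, & \textup{otherwise}\,.
\end{cases}
$$
By \eqref{root}, the roots contribute no poles. The other denominators have
the form $1-x^{2j+|d|}u$, where $u$ is the fugacity of $g\,w_i^{\pm1}$ for
some $g\in\bF_r$. We claim that
$$
|x^{2j+|d|}u|\le|x|^{\Delta(g)}<1
$$
throughout the deformation of the contours. Since $\beta_i<1$, this could
fail only for the charge $g\,w_i$, with $d=0$ and $\beta_i>0$. But when
$\beta_i>0$, the holonomy of $g\,w_i$ lies strictly between $0$ and $r$, so
$d\ne0$. Hence no poles are crossed, and all the infinite products are
uniformly bounded.

It remains to estimate the monomial factors. Put $\mu_i=\min(m_i,M)$. Up to
$O(1)$, the variable $w_i$ contributes at least the following to the exponent
of $|x|$:
$$
\begin{array}{ll}
\big(2n+2-L(1-\Delta)\big)\,m_i & \textup{from } \bF\,,\\[2pt]
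L(1-\Delta)(m_i-\mu_i)+L\beta_i\,\mu_i\quad &
\textup{from the $L$ copies of } f\,,\\[2pt]
-2\beta_i\,m_i & \textup{from } G(W)^{-2}\,,\\[2pt]
-2n\,m_i & \textup{from the roots}\,.
\end{array}
$$
The total is
$$
2(1-\beta_i)\,m_i-L(1-\Delta-\beta_i)\,\mu_i\,.
$$
This equals $2\Delta m_i$ if $\beta_i=1-\Delta$, and it is at least
$2\Delta m_i$ if $k=0$. In the remaining case, $m_i$ is bounded. This proves
\eqref{bound}.

The right side of \eqref{KY} is treated in the same way. The holonomies of
all flavors change sign, the circles are moved in the opposite direction, and
$\Delta$ is replaced by $1-\Delta$. By dominated convergence,
\begin{align*}
J_n^+(\bF_r)&=\e\big(2nP(\bF_r)+2nLH(f)\big)\,
\big(J^+_{n,k}(\bF)+o(1)\big)\,,\\
J_{\tn}^+(\rho\,\bF_r^*)&=
\e\big(2\tn P(\rho\,\bF_r^*)-2\tn LH(\rho f^{-1})\big)\,
\big(J^+_{\tn,-k}(\rho\,\bF^*)+o(1)\big)\,.
\end{align*}

\subsubsection{}

Consider the mesons. The holonomies $M+a_j$ are far from $r\Z$. So is the
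holonomy $2M$ of $f^2$, unless $k=0$, in which case $2M\equiv-a$. Therefore
$$
\hG(\Lambda^2\bF_r)=\e\Big(L\,H(\bF\otimes f)+\tbinom L2H(f^2)\Big)\,
\big(\gamma_k\;\Gamma(\Lambda^2\bF)+o(1)\big)\,,
$$
where $\gamma_0=\gamma(\e(2\theta),a)$ and $\gamma_k=1$ for $k>0$.

For $k=0$ and $a\ge0$, we have $\Gamma(y)=\gamma_0/G(y)$. So, for every $k$,
the limit of \eqref{KY} is \eqref{Sp3} provided that
\begin{equation}\label{const}
\Theta_1+\Theta_2\equiv k\,H(\bF)-H(y)\mod\Z\,,
\end{equation}
where
\begin{align*}
\Theta_1&=P(\Lambda^2\bF_r)+2\tn\,P(\rho\,\bF_r^*)-2n\,P(\bF_r)\,,\\
\Theta_2&=L\,H(\bF\otimes f)+\tbinom L2H(f^2)-
2\tn L\,H(\rho f^{-1})-2nL\,H(f)\,.
\end{align*}

\subsubsection{}

Let $K=2n+2\tn+4$. Let $p_l$ and $q_l$ be the sums of $m^l$ and of $z\,m^l$
over the entries of $\bF_r$, so that $p_1=r$ and $q_0=(2\tn+2)\eta$. The sums
of $m$, $m^2$, $m^3$, and $z\,m^2$ over $\Lambda^2\bF_r$ are, respectively,
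\begin{gather*}
(K-1)\,r\,,\quad (K-2)\,p_2+r^2\,,\quad (K-4)\,p_3+3r\,p_2\,,\\
(K-4)\,q_2+2r\,q_1+q_0\,p_2\,.
\end{gather*}
All terms of $\Theta_1$ with $r$ in the denominator cancel, and
$$
\Theta_1=q_1-\frac{\eta\,r}{2}-\frac{r^2}{4}-\frac{p_2}{2}\,.
$$

Now substitute $r=LM+a$ and expand $\Theta_1+\Theta_2$ in $M$. The terms
that contain $M$ and none of $\eta,\theta,t_j$ are integers, since $4$
divides $M$. The other terms containing $M$ add up to $LM/2$ times
$$
2\theta-\eta+(K-L)(\eta-\theta)-\sum t_j+(L-1)(\eta-2\theta)+
2\tn\,\theta-2n\,(\eta-\theta)\,.
$$
This vanishes because $\sum t_j+L\theta=(2\tn+2)\eta$. The terms free of $M$
are
$$
\sum t_ja_j-\frac{\eta\,a}{2}-\frac{a^2}{4}+\frac{L-2}{4}\sum a_j^2+
\frac L2\sum(\eta-\theta-t_j)\,a_j\,,
$$
and their sum is $k\,H(\bF)-H(y)$. We have verified \eqref{const}. This
proves Proposition \ref{P_3d} and, with it, Theorem \ref{T_3d}.

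\subsection{Orthosymplectic theories}\label{s_ABJ}

Let $U=\bigoplus_{j=1}^l(v_j\oplus v_j^{-1})$ be the list of weights of an
$\Sp(2l)$ background, with unimodular fugacities and arbitrary fluxes. Take
$$
F=(f\oplus\rho f^{-1})\otimes U\,,\quad f=(t,0,1)\,,\quad 0<\Delta(f)<1\,.
$$
This is the bifundamental matter of the $\OO(N)\times\Sp(2l)$ theories of
\cite{ABJ}.

We have $\rho F^*=F$, and $\Gamma(\Sym^2F)=1$ by \eqref{refl}. Further,
$G(F)=G(U)^2$, the flux of $y$ is zero, and $a_-$ is even. For $k>0$ and
$\tN=4l+k+2-N\ge1$, Theorem \ref{T_3d} becomes
$$
G(U)^{-k}\;Z^k_{\zeta,\chi}=G(U)^{k}\;\tZ^{-k}_{\zeta,\zeta\chi}\,.
$$
The factors $G(U)^{\mp k}$ are the Chern-Simons terms of $\Sp(2l)$ at levels
$\mp k/2$. Let $k$ be even, divide by $\Gamma'(\Sym^2U)$, and integrate over
the maximal torus of $\Sp(2l)$. It follows that the indices of
$$
\SO(N)_k\times\Sp(2l)_{-k/2}\quad\textup{and}\quad
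\SO(\tN)_{-k}\times\Sp(2l)_{k/2}
$$
agree under $(\zeta,\chi)\mapsto(\zeta,\zeta\chi)$, separately for each value
of the symplectic flux.

\end{document}
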